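\documentclass[twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\begin{document}

\title{Sum rules for the diffusion wake: from a signal of medium response to a measurement of jet energy loss in high-energy heavy-ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The rapidity asymmetry of jet-hadron correlations has revealed the diffusion wake in dijet events, but its magnitude has so far been interpreted through models. We derive three analytic results that make it quantitative. First, four-momentum conservation gives a sharp lower bound on the depletion that accompanies momentum loss out of a jet cone, for any mechanism of energy loss. Second, in a boost-invariant medium where the responses to the two jets add, the first moment of a momentum-weighted asymmetry equals the rapidity gap times the absolute momentum loss of one jet. This sum rule holds for arbitrary transverse flow and viscosity, and needs neither a photon tag nor a small-gap reference sample. Third, we obtain the hadron spectrum of the linear wake in ideal Bjorken flow, including sound propagation. In this flow we prove that the valley exists and that the depletion carries between $5/16$ and $1/2$ of the lost momentum, for every energy-loss history and a class of equations of state that includes that of QCD.
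\end{abstract}

\maketitle

Energetic partons from hard scatterings in heavy-ion collisions lose energy to the quark-gluon plasma (QGP) before they fragment into jets~\cite{Wang:1992,Cao:2020}. Because they outrun sound, the energy and momentum they deposit excite a Mach-cone-like response of the medium~\cite{CST}. How much a jet has lost, and how the plasma redistributes it, are two central questions in the use of jets as probes of the QGP.

In a transport picture, each scattering pushes a thermal parton forward and leaves a vacancy in the medium. In a hydrodynamic picture, the jet emits sound and drags fluid along its path. In both, soft hadrons are added ahead of the jet and are missing behind it. Following Ref.~\cite{Perspective}, we call this depletion the diffusion wake. We refer to the non-propagating mode of hydrodynamics as the shear mode.

Simulations with the CoLBT-hydro model predicted the depletion~\cite{Chen:2017} and showed that it forms a valley in rapidity on the photon side of $\gamma$-jet events~\cite{Yang:2022}. In dijets, a rapidity gap separates the wake of one jet from the other jet~\cite{Pablos}. Yang and Wang proposed the difference between large-gap and small-gap correlations, the rapidity asymmetry, as a background-free signal~\cite{Yang:2025,Perspective}. It has since been extended to $\gamma$-jets, also in an antisymmetrized form~\cite{Yang:gamma,Wu}. ATLAS found no significant signal in $\gamma$-jets~\cite{ATLAS}, while CMS reported evidence in $Z$-hadron correlations~\cite{CMSZ} and then observed the dijet asymmetry at more than five standard deviations~\cite{CMSdijet}. The largest systematic uncertainty in that measurement is the mismatch of the underlying event between the two gap classes.

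The size of the signal is interpreted through simulations. The analytic wake spectrum of the Hybrid model neglects propagation in rapidity~\cite{Hybrid}. Linearized hydrodynamics has been solved numerically~\cite{Linear}, recently with an approximate treatment of radial flow~\cite{Efficient}, and the vorticity channel has been treated analytically at late times~\cite{An}. Here we ask what the depletion and the asymmetry determine without such a calculation. We proceed from the most general statement to the most specific. The main results are the bound (\ref{bound}), the sum rule (\ref{master}) with its consequence (\ref{loss}), and the bounds (\ref{share}) and (\ref{depth}).

Consider first a $\gamma$/$Z$-jet event. Let $\delta N$ be the average change in the final distribution of particles, over all species and momenta, when the jet-medium interaction is switched on at a fixed hard scattering and initial medium. It corresponds to the A+A yield minus the p+p yield and the unperturbed bulk. We measure the rapidity $y$ and azimuth $\phi$ from the original jet axis and write $p_x=p_T\cos\phi$. With $n^\mu=(1,1,0,0)$ along this axis, each particle carries the light-cone momentum
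\begin{equation}
\kappa\equiv n\cdot p=m_T\cosh y-p_x\ge0 .
\end{equation}
The interaction does not change the total four-momentum, so $\int p^\mu\,\delta N=0$. In particular,
\begin{equation}
\int_{\cos\phi<0}\kappa\,\delta N=-\int_{\cos\phi>0}\kappa\,\delta N .
\label{null}
\end{equation}
Weighted by $\kappa$, the net depletion behind the jet equals the net enhancement ahead of it. The qualitative link between the depletion and momentum conservation is well known~\cite{Hybrid,Andres}. The weight $\kappa$ turns it into a bound, because $\kappa$ is never negative and a collimated jet carries almost none of it.

Let $\Omega$ be the exterior $y^2+\phi^2\ge R^2$ of a cone of radius $R$. The momentum lost from the cone is $\Delta_R=\int_\Omega p_x\,\delta N$. Let $\epsilon$ be the change of $\kappa$ inside the cone. A jet of mass $M_J$ has $\kappa\simeq M_J^2/2p_T$, so $\epsilon$ measures the change of the jet mass and direction. Split $\delta N=\delta N_+-\delta N_-$ into its positive and negative parts, and define the excess and the depletion by $D_\pm=\int_\Omega\kappa\,\delta N_\pm$. Then
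\begin{equation}
D_-\ \ge\ 2\tanh^2\!\frac R2\;\Delta_R+\frac{2\,\epsilon}{1+\cosh R}.
\label{bound}
\end{equation}

To prove this, set $\lambda=\cosh R-1$. Every particle in $\Omega$ satisfies
\begin{equation}
-\kappa/2\le p_x\le\kappa/\lambda .
\label{point}
\end{equation}
The left inequality is $m_T\cosh y+p_x\ge0$. The right one is trivial for $\cos\phi\le0$. For $|\phi|<\pi/2$ it follows from
\begin{equation}
\cosh R\le\cosh y\cosh\phi\le\cosh y/\cos\phi .
\end{equation}
Both steps hold factor by factor in the product $\cosh x=\prod_k(1+x^2/a_k^2)$ with $a_k=(k-\frac12)\pi$. Integrating Eq.~(\ref{point}) gives $\Delta_R\le D_+/\lambda+D_-/2$. Conservation of $\kappa$ gives $D_+=D_--\epsilon$, and Eq.~(\ref{bound}) follows.

The coefficient of $\Delta_R$ cannot be improved. Remove momentum $\Delta_R$ from the axis and add massless particles of total $p_T=\Delta_R/\cosh^2(R/2)$, shared equally between $(y,\phi)=(\pm R,0)$. Then remove $p_T=\Delta_R\tanh^2(R/2)$ at $(0,\pi)$. This conserves four-momentum, has $\epsilon=0$, and saturates the bound. For $R=1$ and $\epsilon\ge0$, one finds $D_-\ge0.42\,\Delta_R$. The proof also applies to any subset of $\Omega$, such as a detector acceptance, if $\Delta_R$ is the momentum found there and $\epsilon$ is the change of $\kappa$ everywhere else.

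No assumption about flow, thermalization or linearity has entered. The bound does not locate the depletion, and part of $D_-$ may come from quenching of vacuum radiation outside the cone. Any depletion beyond the p+p yield must come from the bulk. Since large-angle gluon radiation obeys Eq.~(\ref{bound}) just as a Mach cone does, a depleted bulk establishes a medium response but does not by itself establish sound propagation.

We now turn to dijets. Place one jet, the reference, at $y=0$ and the other, the probe, at $y=g>0$, with $\phi$ measured from the probe. For any weight $\chi(\phi,p_T)$, let $C(y)$ be the $\chi$-weighted rapidity density of hadrons with $p_T<\Lambda$ in A+A minus that in p+p. The bulk is not subtracted. We make two assumptions. The first is that the modifications caused by the two jets add,
\begin{equation}
C(y)=B(y)+C_{\rm ref}(y)+C_J(y-g),
\label{add}
\end{equation}
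where $B$ is the bulk. The second is that the ensemble of media is invariant under longitudinal boosts and reflections, and that each shower is on average symmetric about its own rapidity. Then $B$, $C_{\rm ref}$ and $C_J$ are even functions. All three may depend on $g$ through the jet flavors, path lengths or event selection. The response to each jet may be nonlinear and need not be hydrodynamic.

Reflecting the correlation about the reference jet, within a single gap class, removes the bulk and the reference jet:
\begin{equation}
a(y)\equiv C(y)-C(-y)=C_J(y-g)-C_J(y+g).
\label{asym}
\end{equation}
The sum $\sum_{k\ge0}a(y+(2k+1)g)$ telescopes to $C_J(y)$, so $a$ determines the entire response to the probe. Its integral $Q[\chi]=\int C_J\,dy$ is obtained more simply. Since $C_J$ is even,
\begin{equation}
\int_0^\infty\! y\,a(y)\,dy=\int_{-\infty}^\infty\! y\,C_J(y-g)\,dy=g\,Q[\chi].
\label{master}
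\end{equation}
The asymmetry of Ref.~\cite{Yang:2025}, $C_J(y-g)-C_J(y)$, has the same first moment over the full line. It requires, however, that all three terms of Eq.~(\ref{add}) agree between two event classes. Equation (\ref{master}) does not. It also applies to $\gamma$/$Z$-jets, with $g$ the jet rapidity.

The most useful weight is $\chi=p_x$. The modification due to the probe conserves momentum by itself. Hence $Q[p_x]$ equals the momentum $\Delta$ lost by its fragments above $\Lambda$, and
\begin{equation}
\Delta=\frac1g\Big\langle\sum_{p_T<\Lambda}y\,p_T\cos\phi\Big\rangle_{\rm AA-pp},
\label{loss}
\end{equation}
where the sum runs over a rapidity window that is symmetric about the reference jet and contains the response. Exchanging the roles of the jets gives the loss of the other one. The same sum without the factor $y$ is the familiar missing-$p_T$ observable~\cite{missing}, which measures only the difference of the two losses. Absolute losses are usually inferred from a boson tag or from shifts of spectra~\cite{Kavak}. To our knowledge, Eq.~(\ref{loss}) is the first relation that gives each loss directly from the rapidity structure of dijet events. It is also insensitive to the size of the bulk, since a uniform background and all flow harmonics $v_m$ with $m\ge2$ integrate to zero against $\cos\phi$.

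Equation (\ref{loss}) counts soft radiation together with the medium response. To isolate the diffusion wake, one restricts the weight to the hemisphere behind the probe, which is the region used by CMS. The ratio
\begin{equation}
b=Q[p_x\,\theta(-\cos\phi)]\,/\,Q[p_x]
\label{bdef}
\end{equation}
is the share of the lost momentum carried by the absence of backward-moving hadrons. It is positive for a depletion and can be measured without a model.

A third choice, $\chi=1$, measures where the momentum was lost. Suppose that the soft excess is entirely hydrodynamic, that the fluid is ideal and baryon-free, and that $\Lambda$ lies above thermal momenta. For a source $J^\nu\propto n^\nu$, contracting $\partial_\mu T^{\mu\nu}=J^\nu$ with the flow velocity $u_\nu$ gives the standard entropy balance $T\partial_\mu(su^\mu)=u\cdot J$. On an isotherm $T=T_f$, the Cooper-Frye yield~\cite{CF} is the total entropy times $(\rho/s)_f$, where $\rho$ is the hadron density. Therefore, for any transverse flow,
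\begin{equation}
\frac{Q[1]}{Q[p_x]}=\Big(\frac\rho s\Big)_{\!f}\Big\langle\frac{n\cdot u}{T}\Big\rangle ,
\label{thermo}
\end{equation}
where the average along the jet path is weighted by the momentum lost.

The statistics needed for Eq.~(\ref{loss}) are modest. Uncorrelated bulk hadrons in $|y|<Y$ contribute a variance $Y^3\langle p_T^2\rangle(dN/dy)/3g^2$ per event. For the illustrative values $Y=2.4$, $g=1$, $dN/dy=2000$ and $\langle p_T^2\rangle=0.8$~GeV$^2$, this is $(86~{\rm GeV})^2$. It corresponds to about 1~GeV for $10^4$ dijets, before flow fluctuations are included. A measurement must correct for undetected hadrons and match the p+p sample to the hard kinematics before quenching. The assumptions behind Eq.~(\ref{asym}) are violated by nonlinear overlap of the two wakes, by quenching of color-coherent radiation between the jets, and by any correlation of the dijet with a longitudinal tilt of the fireball. We have not computed these corrections.

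To see what fixes $b$ and the depth of the valley, we now solve the linear response of an ideal fluid in Bjorken flow. The background has constant $\tau s$, enthalpy $w=Ts$ and sound speed $c(T)$, so that $\partial_\ell\ln T=-c^2$ with $\ell=\ln\tau$. The jet moves at space-time rapidity $\eta=0$ and deposits a fraction $\mu(\ell)\,d\ell\ge0$ of its total loss $\Delta n^\nu$ in each interval $d\ell$ before freeze-out. The function $\mu$ is otherwise arbitrary. Only perturbations integrated over the transverse plane enter the hadron spectrum. We normalize them as
\begin{equation}
(\sigma,\omega,v)=\frac{\tau_fw_f}{\Delta}\int d^2x\,\Big(\frac{\delta s}{s},\ \tau\delta u^\eta,\ \delta u^x\Big).
\end{equation}
Transverse gradients drop out of the linearized equations~\cite{Linear}. The entropy balance and the two Euler equations become
\begin{align}
\partial_\ell\sigma+\partial_\eta\omega&=(T_f/T)\,\mu\,\delta(\eta),\label{e1}\\
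\partial_\ell(\tau T\omega)+c^2\tau T\,\partial_\eta\sigma&=0,\label{e2}\\
\partial_\ell(\tau w v)&=\tau_fw_f\,\mu\,\delta(\eta).\label{e3}
\end{align}
Equations (\ref{e1}) and (\ref{e3}) give, at freeze-out,
\begin{equation}
v=\delta(\eta),\qquad \int\sigma\,d\eta=r\equiv\Big\langle\frac{T_f}{T}\Big\rangle\le1 .
\label{norm}
\end{equation}
The momentum stays in the shear mode at the rapidity of the jet, while the energy travels as sound.

The sound can be bounded without knowing the equation of state in detail. The combinations $\psi_\pm=(\sigma\pm\omega/c)/2$ obey
\begin{equation}
(\partial_\ell\pm c\,\partial_\eta+\Gamma)\psi_\pm=\Gamma\psi_\mp+\frac{T_f}{2T}\,\mu\,\delta(\eta),
\label{kac}
\end{equation}
with
\begin{equation}
2\Gamma=\partial_\ell\ln(\tau Tc)=1-c^2-\frac T2\frac{dc^2}{dT}.
\end{equation}
These are the equations of the Goldstein-Kac random flight~\cite{Kac}. We assume $c^2\le1/3$ and $\Gamma\ge0$, for which $T\,dc^2/dT\le4/3$ suffices. The lattice equation of state, in which $c^2$ rises smoothly from about 0.15 to about 0.3 between 150 and 400~MeV~\cite{HotQCD}, meets both conditions. Integrating Eq.~(\ref{kac}) along its characteristics gives a Volterra equation with a non-negative source and kernel. Its iteration converges because $\Gamma$ is bounded, and every term is non-negative. Hence $\psi_\pm\ge0$, that is,
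\begin{equation}
\sigma\ge0,\qquad|\omega|\le c\,\sigma\le\sigma/\sqrt3 .
\label{pos}
\end{equation}
For constant $c$ the solution is explicit in terms of the telegraph propagator, known from studies of sound in Bjorken flow~\cite{sound}:
\begin{equation}
G(\ell,\eta)=\frac{e^{-\Gamma\ell}}{2c}I_0\Big(\Gamma\sqrt{\ell^2-\eta^2/c^2}\Big)\,\theta(c\ell-|\eta|).
\end{equation}
The fields $\sigma$ and $\omega$ are the convolutions in $\ell$ of $\mu T_f/T$ with $(\partial_\ell+2\Gamma)G$ and $-c^2\partial_\eta G$, respectively.

We convert the fluid on the isotherm $T=T_f$ into an ideal hadron gas with the same $s$ and $w$. The wake displaces this surface~\cite{isotherm}, here by $\delta\tau=\tau_f\,\delta s/s$. With $\xi=y-\eta$, the surface element is
\begin{equation}
p\cdot d\Sigma=-m_T\,\partial_\eta(\tau\sinh\xi)\,d\eta\,d^2x ,
\end{equation}
up to a transverse gradient of $\delta\tau$ that integrates to zero. Let $f_0(E)$ be the thermal distribution and $F=-df_0/dE$. After integration by parts in $\eta$, the displacement contributes $\delta\tau\,m_T^2\sinh^2\!\xi\,F$ to the Cooper-Frye integrand. The flow changes the distribution by $(m_T\sinh\xi\,\tau\delta u^\eta+p_x\delta u^x)F$. For a species of degeneracy $d_h$, the sum is
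\begin{multline}
\frac{d\,\delta N}{dy\,d^2p_T}=\frac{d_h\,\Delta\,m_T^2}{(2\pi)^3w_f}
\Big\{\frac{p_x}{m_T}\cosh y\,F(m_T\cosh y)\\
+\int\! d\eta\,F(m_T\cosh\xi)\sinh\xi\,\big(\sigma\sinh\xi+\omega\cosh\xi\big)\Big\}.
\label{spectrum}
\end{multline}
The $\cos\phi$ term comes from the shear mode alone and does not depend on when the momentum was lost. The $\phi$-independent term comes from sound alone.

We first integrate Eq.~(\ref{spectrum}) over rapidity. The $\omega$ term is odd in $\xi$ and drops out. The other two terms are evaluated with the identities
\begin{equation}
\begin{split}
\int d\xi\,m_T^2\sinh^2\!\xi\,F&=\int dp_z\,f_0,\\
\sum_h d_h\int\frac{d^3p}{(2\pi)^3}\,p_x^2F&=w_f,
\end{split}
\end{equation}
both of which follow by integration by parts. The $p_T$-weighted azimuthal distribution, summed over species, is then
\begin{equation}
\frac{dP_T}{d\phi}=\frac{\Delta}{2\pi}\Big(r\,\frac{\rho_f\langle p_T\rangle}{w_f}+2\cos\phi\Big),
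\end{equation}
where $\langle p_T\rangle$ is the thermal mean. Inserting this into Eq.~(\ref{bdef}) gives $b=\frac12-r\rho_f\langle p_T\rangle/\pi w_f$. Isotropy implies $\langle p_T\rangle=\frac\pi4\langle p\rangle$. Moreover, $w_f=\rho_f\langle E+p^2/3E\rangle\ge\frac43\rho_f\langle p\rangle$, because $(E-p)(3E-p)\ge0$. For any hadron masses and any energy-loss history, we conclude that
\begin{equation}
\frac5{16}\ \le\ \frac12-\frac{3r}{16}\ \le\ b\ \le\ \frac12 .
\label{share}
\end{equation}
The middle inequality is an equality for massless hadrons. In this flow the depletion alone thus fixes the momentum loss to within a factor $8/5$.

The valley follows in the same way. For massless hadrons, Eq.~(\ref{spectrum}) gives the transverse energy per unit $y$ and $\phi$,
\begin{equation}
\mathcal E=\frac{3\Delta}{4\pi}\Big[\frac{\cos\phi}{\cosh^4y}
+\!\int\! d\eta\,\Big(\frac{\sigma\sinh^2\xi}{\cosh^5\xi}+\frac{\omega\sinh\xi}{\cosh^4\xi}\Big)\Big].
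\label{flow}
\end{equation}
The maximum of $\sinh^2\xi/\cosh^5\xi$ is $\frac23(\frac35)^{5/2}<\frac3{16}$, and that of $|\sinh\xi|/(\sqrt3\cosh^4\xi)$ is $\frac3{16}$. By Eqs.~(\ref{norm}) and (\ref{pos}), the integral lies between $-3r/16$ and $3r/8$. Directly opposite the jet, therefore,
\begin{equation}
1-\frac{3r}{8}\ \le\ -\frac{4\pi}{3\Delta}\,\mathcal E(0,\pi)\ \le\ 1+\frac{3r}{16}.
\label{depth}
\end{equation}
Since $\mathcal E$ vanishes at large $|y|$, the valley is always present.

The argument extends to massive hadrons with Boltzmann statistics. For $m_T\ge5T_f$, the inequality $\cosh\xi-1\ge\ln\cosh\xi$ gives $F(m_T\cosh\xi)\le F(m_T)/\cosh^5\xi$. At $y=0$, the braces in Eq.~(\ref{spectrum}) are then at most $F(m_T)(p_x/m_T+3r/8)$. Their average over the backward hemisphere is negative whenever $p_T/m_T>3\pi r/16$. For $T_f\le200$~MeV, this covers all directly emitted pions, kaons and protons with $p_T\ge1$~GeV.

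As a check, consider $K=\int(\sigma\cosh\eta+\omega\sinh\eta)\,d\eta$. Equations (\ref{e1}) and (\ref{e2}) give $\partial_\ell(TK)=T_f\mu$, so $K=1$ at freeze-out. The total energy in Eq.~(\ref{flow}) is $\int\mathcal E\cosh y\,dy\,d\phi=K\Delta$. It equals the total momentum $\Delta$, so the wake carries no net $\kappa$, as conservation of $\kappa$ requires for a null source. Equation (\ref{flow}) also illustrates the acceptance needed for Eq.~(\ref{loss}). The momentum has the narrow profile $\frac34\cosh^{-4}y$, for which the window $|y|<2.4$ misses only 2.5\% of $\Delta$ at $g=1$. The multiplicity in Eq.~(\ref{thermo}) is spread by sound and needs wider coverage.

The Hybrid spectrum~\cite{Hybrid} is recovered from Eq.~(\ref{spectrum}) by setting $\sigma=\delta(\eta)$ and $\omega=0$ and replacing $\sinh^2\xi$ by $\frac13\cosh^2\xi$, which corresponds to freeze-out at fixed $\tau$. For massless hadrons it gives $b=1/4$, below the range (\ref{share}). For $r=1/2$ the solution above gives $b=13/32$. The difference arises because a heated cell freezes out later and does longitudinal work, so that less of the deposited energy remains as transverse energy to fill the valley. Equations (\ref{spectrum})--(\ref{depth}) omit viscosity and radial flow, and the latter strongly affects the wake spectrum~\cite{Efficient}. They are a benchmark rather than a prediction for LHC data. A measured $b$ outside the range (\ref{share}) would quantify the combined effect of these omissions, nonlinearity and incomplete thermalization.

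In summary, the diffusion wake and its rapidity asymmetry obey quantitative relations that do not depend on a model of energy loss. Four-momentum conservation sets a sharp lower bound on the depletion. For additive responses in a boost-invariant medium with any transverse flow, the first moment of the asymmetry gives the absolute momentum lost by each jet of a dijet and the share carried by its diffusion wake. For an ideal fluid it also gives the mean inverse temperature, including a Doppler factor, at which the loss occurred. In ideal Bjorken flow, the existence of the valley and two-sided bounds on its depth follow analytically. The moment in Eq.~(\ref{loss}) can be evaluated on existing dijet samples, and full simulations can determine its corrections by comparing it with the known momentum loss.

\begin{thebibliography}{99}
\bibitem{Wang:1992} X.-N. Wang and M. Gyulassy, Phys. Rev. Lett. \textbf{68}, 1480 (1992).
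\bibitem{Cao:2020} S. Cao and X.-N. Wang, Rept. Prog. Phys. \textbf{84}, 024301 (2021).
\bibitem{CST} J. Casalderrey-Solana, E. V. Shuryak, and D. Teaney, J. Phys. Conf. Ser. \textbf{27}, 22 (2005).
\bibitem{Perspective} Z. Yang and X.-N. Wang, arXiv:2509.23780.
\bibitem{Chen:2017} W. Chen, S. Cao, T. Luo, L.-G. Pang, and X.-N. Wang, Phys. Lett. B \textbf{777}, 86 (2018).
\bibitem{Yang:2022} Z. Yang, T. Luo, W. Chen, L.-G. Pang, and X.-N. Wang, Phys. Rev. Lett. \textbf{130}, 052301 (2023).
\bibitem{Pablos} D. Pablos, Phys. Rev. Lett. \textbf{124}, 052301 (2020).
\bibitem{Yang:2025} Z. Yang and X.-N. Wang, Phys. Rev. Lett. \textbf{135}, 072302 (2025).
\bibitem{Yang:gamma} \emph{A background-free signal of jet-induced diffusion wake in quark-gluon plasma}, arXiv:2508.04194.
\bibitem{Wu} K.-Y. Wu, Z. Yang, L.-G. Pang, and X.-N. Wang, arXiv:2605.17511; K.-Y. Wu, Z. Yang, and X.-N. Wang, arXiv:2608.17967.
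\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. C \textbf{111}, 044909 (2025).
\bibitem{CMSZ} CMS Collaboration, Phys. Lett. B \textbf{874}, 140120 (2026).
\bibitem{CMSdijet} CMS Collaboration, arXiv:2602.19431.
\bibitem{Hybrid} J. Casalderrey-Solana, D. Gulhan, G. Milhano, D. Pablos, and K. Rajagopal, JHEP \textbf{03}, 135 (2017).
\bibitem{Linear} J. Casalderrey-Solana, J. G. Milhano, D. Pablos, K. Rajagopal, and X. Yao, JHEP \textbf{05}, 230 (2021).
\bibitem{Efficient} J. Casalderrey-Solana, J. G. Milhano, D. Pablos, K. Rajagopal, and X. Yao, arXiv:2609.10679.
\bibitem{An} X. An and M. Spali\'nski, arXiv:2612.45169.
\bibitem{Andres} C. Andres, arXiv:2611.28688.
\bibitem{missing} CMS Collaboration, Phys. Rev. C \textbf{84}, 024906 (2011); Y. Tachibana and T. Hirano, Phys. Rev. C \textbf{90}, 021902 (2014).
\bibitem{Kavak} R. Kavak, R. Longo, and A. M. Sickles, arXiv:2606.12276.
\bibitem{CF} F. Cooper and G. Frye, Phys. Rev. D \textbf{10}, 186 (1974).
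\bibitem{Kac} S. Goldstein, Q. J. Mech. Appl. Math. \textbf{4}, 129 (1951); M. Kac, Rocky Mountain J. Math. \textbf{4}, 497 (1974).
\bibitem{HotQCD} A. Bazavov \emph{et al.} (HotQCD), Phys. Rev. D \textbf{90}, 094503 (2014).
\bibitem{sound} G. Baym, B. L. Friman, J.-P. Blaizot, M. Soyeur, and W. Czy\.z, Nucl. Phys. A \textbf{407}, 541 (1983); J. I. Kapusta, B. M\"uller, and M. Stephanov, Phys. Rev. C \textbf{85}, 054906 (2012).
\bibitem{isotherm} \emph{Sound waves from quenched jets}, arXiv:1108.3098.
\end{thebibliography}

\end{document}
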